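\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Quantum torsion beyond the vector field approximation:
exact operator solutions and cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator Einstein equations of Heisenberg's non-perturbative quantization are studied for a classical metric and a quantum torsion with vanishing expectation value. They are solved exactly, with no truncation of the equations for the Green's functions. It is proved that, for general torsion, every metric admitting a global tetrad is a solution with any prescribed matter. In particular, a closed, open or flat Universe can have any expansion history in a homogeneous and isotropic state. For skew-symmetric torsion all possible histories are found. They are governed by an effective curvature which cannot decrease during the expansion. For matter obeying the null energy condition, the constant shift of curvature known from the vector field approximation is the late-time limit of every such history that expands without bound.
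\end{abstract}

\maketitle

\section{Introduction}

A connection that preserves the metric need not be symmetric, and its torsion is the basic new field of Einstein-Cartan gravity (for a review, see \cite{Hehl}). Laboratory measurements strongly constrain a background torsion \cite{KRT}. This motivates the study of a quantum torsion which vanishes on average and acts on the metric through its dispersion.

In Ref.~\cite{Dzh} such a torsion was treated by Heisenberg's method \cite{Heisenberg}, in which the field equations are imposed on operators, and a scalar ansatz for the two-point function gave a cosmological constant. In Ref.~\cite{DFKK} Dzhunushaliev, Folomeev, Kleihaus and Kunz applied a vector ansatz for skew-symmetric torsion to cosmology. They found that the curvature $k$ in the Friedmann equations is replaced by $k-\phi_0^2$ with a constant $\phi_0$, so that a Universe of one type can imitate a Universe of another type. The same shift arises for classical skew-symmetric torsion, while acceleration can be obtained by adding a quadratic curvature term to the action \cite{Venn}. In Refs.~\cite{metric} Heisenberg's method was extended to fluctuations of the metric (for a survey, see \cite{survey}). The operator equations imply an infinite set of equations for Green's functions, and in Refs.~\cite{Dzh,DFKK,metric} this set is replaced by an ansatz for the lowest ones. This leaves open which geometries the operator equations really allow.

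In this letter we answer that question for FRW cosmologies in the setting of Ref.~\cite{DFKK}, without any ansatz. For general torsion we construct an exact solution for an arbitrary metric with a global tetrad and arbitrary matter. For skew-symmetric torsion we find when the vector field approximation is exact, construct solutions lying beyond it, and give a necessary and sufficient condition on the scale factor.

Our first construction adapts the iteration of Nash and Kuiper \cite{NashKuiper}, in a form close to that used for the Euler equations in Ref.~\cite{DLS}. Connections with a prescribed Ricci tensor were constructed locally, in the analytic case, in Refs.~\cite{Gasqui}. Here the problem is global, the connection has to preserve a given metric, and its average has to be the Levi-Civita connection. Our second construction contracts the coordinates of an isometric embedding \cite{Nash} with Dirac matrices. Matrix coordinates of this kind were used for another purpose in Ref.~\cite{CCM}.

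\section{Heisenberg's operator equations for a classical metric and quantum torsion}

We use the signature $(+,-,-,-)$ and put $c=1$. The metric $g_{\mu\nu}$ and the symmetric energy-momentum tensor $T_{\mu\nu}$ are smooth classical fields. The connection is the sum of the Christoffel symbols and the contortion operator $\hat K_{\rho\mu\nu}=-\hat K_{\mu\rho\nu}$, which is an invertible linear function of the torsion operator. The equations of Ref.~\cite{DFKK} are
\begin{eqnarray}
 \hat R_{\mu\nu}-\frac12 g_{\mu\nu}\hat R &=& \varkappa T_{\mu\nu}\,\hat 1 ,
\label{einstein}\\
 \hat R_{\mu\nu} &=& \tilde R_{\mu\nu}
 +\nabla_\rho \hat K^\rho{}_{\mu\nu}-\nabla_\nu \hat K^\rho{}_{\mu\rho}
 +\hat K^\rho{}_{\alpha\rho}\hat K^\alpha{}_{\mu\nu}
 -\hat K^\rho{}_{\alpha\nu}\hat K^\alpha{}_{\mu\rho},
\label{ricci}
\end{eqnarray}
where $\tilde R_{\mu\nu}$ and $\nabla$ belong to the Levi-Civita connection. As in Ref.~\cite{DFKK}, we impose neither commutation relations nor the Cartan equation relating torsion to spin.

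We call the order of factors in Eq.~\eqref{ricci} the original ordering. We also consider the symmetric ordering, in which each product is replaced by half the anticommutator, so that $\hat R_{\mu\nu}$ is automatically Hermitian. For commuting operators the two coincide.

\textit{By an exact solution we mean bounded Hermitian operators $\hat K_{\rho\mu\nu}(x)$ on a Hilbert space, norm-continuous in $x$, which obey Eq.~\eqref{einstein}, together with a state in which $\langle\hat K_{\rho\mu\nu}(x)\rangle=0$ for all $x$.}

Derivatives are understood in the sense of distributions, and the products in Eq.~\eqref{ricci} need no regularization. Multiplying Eq.~\eqref{einstein} by $\hat K(x_1)\cdots\hat K(x_n)$ and averaging, one sees that an exact solution satisfies the whole infinite set of equations for the Green's functions.

\section{Exact solutions for general torsion}
\label{general}

Let the spacetime have a global orthonormal coframe $e^a$. This holds for every orientable globally hyperbolic spacetime, because orientable three-manifolds are parallelizable. We will construct a random continuous contortion with zero mean, every realization of which solves Eq.~\eqref{einstein}. The operators will act by multiplication.

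We regard $K^a{}_b$ as a 1-form with values in the Lorentz algebra, and denote by $|\cdot|$ the Euclidean norm of tetrad components. Let $D$ be the covariant exterior derivative and $\Omega(K)$ the curvature of the connection with contortion $K$. Then
\begin{equation}
 De^a=K^a{}_b\wedge e^b,\qquad \Omega(K+w)=\Omega(K)+Dw+w\wedge w .
\label{structure}
\end{equation}
For a form $F$ with values in the Lorentz algebra we put
\begin{equation}
 E(F)_a=(*F)_{ab}\wedge e^b,\qquad (*F)_{ab}=\tfrac12\epsilon_{abcd}F^{cd}.
\end{equation}
On 1-forms, $E$ is a bijection onto the vector-valued 2-forms, since up to $*$ it is the map from contortion to torsion. For a 2-form, $E(F)$ is proportional to the dual of the Einstein tensor of $F$. It is therefore an invertible linear function of the sixteen components ${\rm Ric}(F)_{bd}=F^a{}_{bad}$. Thus Eq.~\eqref{einstein} says that the residual
\begin{equation}
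 \mathcal R(K)=\mathcal T-E\left(\Omega(K)\right)
\end{equation}
vanishes, where $\mathcal T$ is a vector-valued 3-form determined by $T_{\mu\nu}$.

\subsection{Plane waves of torsion}

Consider a wave with covector $l\neq0$ and polarization $w$ on a background $K$. We call it admissible if
\begin{eqnarray}
 l\wedge E(w)&=&0,
\label{adm1}\\
 \Lambda(K,l,w)_a\equiv l\wedge(*w)_{ab}\wedge K^b{}_c\wedge e^c&=&0 .
\label{adm2}
\end{eqnarray}
The solutions of Eq.~\eqref{adm1} form a 12-dimensional space $V_l$ depending smoothly on $l$, and Eq.~\eqref{adm2} gives four more linear conditions. Their role is the following. If $l=df$ and the field $w$ obeys Eq.~\eqref{adm1}, then applying $D$ to that equation and using Eq.~\eqref{structure} gives
\begin{equation}
 l\wedge E(Dw)=\Lambda(K,l,w).
\label{identity}
\end{equation}

Now we choose a background. Let $n=e^0$, and let the Lorentz generator $N$ act on covectors by
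\begin{equation}
 Ne^0=e^1,\quad Ne^1=e^0,\quad Ne^2=e^3,\quad Ne^3=-e^2 .
\end{equation}
Writing $Ne^a=N^a{}_be^b$, we put $(K_0)^a{}_b=N^a{}_b\,n$. Note that $K_0\wedge K_0=0$. Let $U$ be the set of timelike $l$ for which $l,n,Nn,Nl$ form a basis. It is open and contains $2e^0+e^2$. We need two properties of $K_0$.

\textit{(i) For $l\in U$ the map $\Lambda(K_0,l,\cdot):V_l\to\mathbb R^4$ is surjective.}

For covectors $p,q$ let $(L_{pq})_{ab}=p_aq_b-p_bq_a$, and for a covector $\xi$ define the 1-form $w_\xi$ by $*w_\xi=L_{l\xi}\,\xi$. Then $E(w_\xi)_a=\xi_a\,l\wedge\xi$, so $w_\xi\in V_l$, and
\begin{equation}
 \Lambda(K_0,l,w_\xi)_a=l\wedge\xi\wedge n\wedge\left(l_aN\xi-\xi_aNl\right).
\label{Lambda}
\end{equation}
Put ${\rm vol}=l\wedge Nn\wedge n\wedge Nl\neq0$, and let $c_0$ be the coefficient of $Nn$ in the expansion of $N^2l$ in the above basis. For $\xi=Nl+xn$ the right-hand side of Eq.~\eqref{Lambda} equals $-(c_0+x)\,l_a{\rm vol}$. For any $\xi$ whose coefficient of $Nn$ is one, it equals $-\xi_a{\rm vol}$ plus a multiple of $l_a{\rm vol}$. Such $\xi$ span all covectors, which proves (i).

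The same formula shows that $w_n$ and $w_m$, with $m=Nl-c_0n$, are admissible. So is the wave with $*w=Y\,l$ for any Lorentz generator $Y$, and so is any linear combination of these three. The covectors $l,n,m$ are linearly independent.

\textit{(ii) Every vector-valued 3-form is a sum of terms $E(w\wedge w)$, where the waves are admissible on $K_0$ and have $l\in U$.}

Suppose not. Then the convex cone generated by the tensors ${\rm Ric}(w\wedge w)$ lies in a half-space, so a non-zero linear functional is non-negative on all of them. We write this functional as $p\otimes q\mapsto p\cdot Hq$, with a linear map $H$. Since $[*X,*Y]=-[X,Y]$ in the Lorentz algebra, $w\wedge w=-(*w)\wedge(*w)$.

Let $\xi$ be $n$ or $m$, and let $\Pi$ be the plane spanned by $l$ and $\xi$. This plane is non-degenerate because $l$ is timelike, so $L_{l\xi}$ is invertible on $\Pi$. For $*w=L_{l\xi}\,\xi+Y\,l$ we have
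\begin{equation}
 w\wedge w=[L_{l\xi},Y]\;l\wedge\xi .
\end{equation}
This is odd in $Y$, so the functional vanishes on its Ricci tensor. Take $Y=L_{r\zeta}$ with $r\perp\Pi$ and $\zeta\in\Pi$. Then $[L_{l\xi},Y]=L_{r\zeta'}$ with $\zeta'=L_{l\xi}\zeta$, and
\begin{equation}
 {\rm Ric}(w\wedge w)=r\otimes L_{l\xi}^2\zeta .
\end{equation}
The second factor runs over all of $\Pi$, and hence $H\Pi\subset\Pi$. The two planes, for $\xi=n$ and $\xi=m$, intersect in the line of $l$. Thus every element of the open set $U$ is an eigenvector of $H$. It follows that $H$ is a multiple of the identity, and the functional is a non-zero multiple of the trace.

Finally, take $w=w_n\pm w_m$, and let $n',m'$ be the projections of $n,m$ orthogonal to $l$. From $[L_{ln},L_{lm}]=-(l\cdot l)L_{n'm'}$ we obtain
\begin{equation}
 {\rm tr}\,{\rm Ric}(w\wedge w)=\pm2\,(l\cdot l)\left[(n'\cdot n')(m'\cdot m')-(n'\cdot m')^2\right].
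\end{equation}
The bracket is positive, because $n',m'$ are independent and the metric on $l^\perp$ is definite. So the trace takes both signs. This contradiction proves (ii).

By (ii), we can fix finitely many admissible waves $(l_j,w_j)$, $j=1,\dots,J$, such that the non-negative combinations of $B_j=E(w_j\wedge w_j)$ fill the whole space. Expressing $-\sum B_j$ in this way gives a relation $\sum b_jB_j=0$ with all $b_j>0$. Adding a large multiple of this relation to a linear decomposition of $X$ in the $B_j$, we obtain smooth positive functions $c_j$ with
\begin{equation}
 X=\sum_jc_j(X)^2B_j\qquad\text{for }|X|\le1 .
\label{decomposition}
\end{equation}
By (i), $\Lambda(P,l,\cdot)$ remains surjective for $(P,l)$ near $(K_0,l_j)$. Hence, for some $0<\delta_0<1$, there are smooth functions $w_j(P,l),z_j(P,l)\in V_l$, defined for $|P-K_0|\le\delta_0$ and $|l-l_j|\le\delta_0$, such that $w_j(K_0,l_j)=w_j$ and
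\begin{equation}
 \Lambda(P,l,w_j)=0,\qquad \Lambda(P,l,z_j)=-l\wedge E(w_j\wedge w_j).
\label{wz}
\end{equation}
Below, the constants $C$ and $C_1$ depend only on these algebraic data.

\subsection{Adding one wave}

Let $\sigma$ be a smooth function without zeros, and let $K$ be smooth with $|K/\sigma-K_0|\le\delta<\delta_0$. Let $\mathcal A$ be a smooth amplitude with compact support, near which a function $f$ satisfies $|df-l_j|\le\delta$. We put $l=df$ and
\begin{equation}
 w=w_j(K/\sigma,l),\qquad W=\sqrt2\,\mathcal A\,w,\qquad
 Z=\frac{\mathcal A^2}{\sigma}\,z_j(K/\sigma,l).
\end{equation}
Since $\Lambda$ is linear in $K$ and in $w$, Eqs.~\eqref{identity} and \eqref{wz} give
\begin{equation}
 l\wedge E(DW)=0,\qquad l\wedge\left[E(DZ)+\mathcal A^2E(w\wedge w)\right]=0 .
\end{equation}
A form $X$ with $l\wedge X=0$ equals $l\wedge i_vX$ for any vector field $v$ with $l(v)=1$. As $E$ is invertible on 1-forms, this gives smooth 1-forms $u_1,u_2$, vanishing outside the support of $\mathcal A$, such that
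\begin{equation}
 E(DW)+l\wedge E(u_1)=0,\qquad E(DZ)+\mathcal A^2E(w\wedge w)+l\wedge E(u_2)=0 .
\label{correctors}
\end{equation}
For a large constant $\lambda$ and a constant phase $\theta$ we put $\varphi=\lambda f+\theta$ and
\begin{equation}
 K'=K+W\cos\varphi+Z\cos2\varphi+\frac1\lambda\left(u_1\sin\varphi+\frac12u_2\sin2\varphi\right).
\label{step}
\end{equation}

Let us insert this into Eq.~\eqref{structure} and apply $E$. The terms of order $\lambda$ vanish because $W,Z\in V_l$. The derivative terms of order one are
\[
 \left[E(DW)+l\wedge E(u_1)\right]\cos\varphi+\left[E(DZ)+l\wedge E(u_2)\right]\cos2\varphi ,
\]
and the square of the first harmonic gives $\mathcal A^2E(w\wedge w)(1+\cos2\varphi)$. By Eq.~\eqref{correctors} their sum is $\mathcal A^2E(w\wedge w)$, which differs from $\mathcal A^2B_j$ by at most $C\delta\mathcal A^2$. Every other term is a product of $Z$ with $W$ or $Z$, or is $O(1/\lambda)$. Therefore
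\begin{eqnarray}
 \left|\mathcal R(K')-\mathcal R(K)+\mathcal A^2B_j\right|&\le&
 C\mathcal A^2\left(\delta+|\mathcal A/\sigma|+|\mathcal A/\sigma|^2\right)+O(1/\lambda),
\label{est1}\\
 |K'-K|&\le&C|\mathcal A|\left(1+|\mathcal A/\sigma|\right)+O(1/\lambda).
\label{est2}
\end{eqnarray}
The $O(1/\lambda)$ terms vanish outside the support of $\mathcal A$. They depend on the derivatives of $K,\sigma,\mathcal A,f$, and tend to zero uniformly when these fields are fixed and $\lambda\to\infty$.

\subsection{Iteration and averaging}

For a given $\delta$ we cover the spacetime by a locally finite family of relatively compact open sets $O_i$. We take them so small that on each there are functions $f_{ij}$ with $|df_{ij}-l_j|\le\delta$, for example linear functions of local coordinates. In four dimensions the cover can be chosen so that each point lies in at most five sets. Let $\chi_i$ be smooth functions supported in $O_i$ with $\sum\chi_i^2=1$.

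Put $\tau_s=2^{-s}\tau_0$ with $\tau_0\le1$. We construct smooth fields $K^{(s)}$, $s=0,1,\dots$, satisfying
\begin{equation}
 |\mathcal R(K^{(s)})|\le\tau_s^2\sigma^2,\qquad
 |K^{(s)}/\sigma-K_0|\le(1-2^{-s})\,\delta .
\label{induction}
\end{equation}
We start from $K^{(0)}=\sigma K_0$, where $\sigma=\pm1/\nu$ and $\nu=\sum\nu_i\chi_i^2$ with positive constants $\nu_i$. Since $K_0\wedge K_0=0$, the residual has no term quadratic in $\sigma$, and
\begin{equation}
 |\mathcal R(K^{(0)})|/\sigma^2\le h(x)\,(\nu^2+\nu)+C|d\nu| ,
\end{equation}
where $h$ is a continuous function independent of $\nu$. For sufficiently small $\nu_i$ this is at most $\tau_0^2$ everywhere.

Given $K^{(s)}$, we apply the step \eqref{step} successively for all pairs $(i,j)$, with $f=f_{ij}$ and
\begin{equation}
 \mathcal A_{ij}=\tau_s|\sigma|\,\chi_i\,
 c_j\!\left(\frac{\mathcal R(K^{(s)})}{\tau_s^2\sigma^2}\right).
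\end{equation}
The amplitudes are fixed at the start of the stage, while the polarizations are computed from the current field. At each step we take $\lambda$ so large that the $O(1/\lambda)$ terms in Eqs.~\eqref{est1} and \eqref{est2} are below $\tau_s^3\sigma^2$ and $\tau_s|\sigma|$, respectively. The result $K^{(s+1)}$ is smooth by local finiteness. At most $5J$ steps act at any point, and $\sum\mathcal A_{ij}^2B_j=\mathcal R(K^{(s)})$ by Eq.~\eqref{decomposition}. Summing the estimates gives
\begin{equation}
 |\mathcal R(K^{(s+1)})|\le C_1(\delta+\tau_s)\,\tau_s^2\sigma^2,\qquad
 |K^{(s+1)}-K^{(s)}|\le C_1\tau_s|\sigma| ,
\label{stage}
\end{equation}
and the second bound also holds for all intermediate fields. The constant $C_1\ge1$ does not depend on $\delta$, $\tau_0$, $\sigma$ or the cover. We may therefore fix at the outset $\delta<\min(\delta_0,1/(8C_1))$ and $\tau_0=\delta/(2C_1)$. Then every step is allowed, and Eq.~\eqref{induction} holds for $s+1$.

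By Eq.~\eqref{stage}, $K^{(s)}$ converges uniformly on compact sets to a continuous field $K$. The quadratic terms in the curvature converge in the same way, and the derivative terms converge as distributions. Hence $\mathcal R(K)=0$.

It remains to make the mean vanish. We choose the overall sign of $\sigma$, and the phase $\theta\in\{0,2\pi/3,4\pi/3\}$ of each step, independently and with equal probabilities. The steps are local. So, near a compact set, the field present before a given step depends on only finitely many of these choices, and its $\lambda$ can be taken the same for all outcomes. The initial field has zero mean. Each increment in Eq.~\eqref{step} also has zero mean, because $W,Z,u_1,u_2$ do not depend on the new phase and all four harmonics average to zero over it. The convergence is uniform in the outcome, so $\langle K\rangle=0$.

Let $\hat K(x)$ be multiplication by $K(x)$ on the square-integrable functions of the outcome, and let the state be the constant function. These operators are bounded, Hermitian and norm-continuous. By Eq.~\eqref{induction}, $\langle(\hat K^0{}_{10})^2\rangle\ge(1-\delta)^2\sigma^2>0$. We have proved the following.

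\medskip
\noindent\textbf{Result 1.} \textit{For every smooth metric admitting a global tetrad and every smooth $T_{\mu\nu}$, the operator equations \eqref{einstein} have an exact solution whose torsion has zero expectation value and nowhere vanishing dispersion. All its operators commute, so it is a solution in either ordering.}

\section{Exact solutions for skew-symmetric torsion}
\label{skew}

Now we restrict the torsion as in Ref.~\cite{DFKK}, writing $\hat K_{\rho\mu\nu}=\epsilon_{\rho\mu\nu\alpha}\hat S^\alpha$. Then Eq.~\eqref{ricci} becomes
\begin{equation}
 \hat R_{\mu\nu}=\tilde R_{\mu\nu}+\epsilon_{\rho\mu\nu\alpha}\nabla^\rho\hat S^\alpha
 +2\left(g_{\mu\nu}\hat S_\alpha\hat S^\alpha-\hat S_\mu\hat S_\nu\right).
\label{ricciS}
\end{equation}
Let us introduce a classical tensor fixed by the metric and the matter,
\begin{equation}
 \mathcal C_{\mu\nu}=\frac12\left(\mathcal D_{\mu\nu}-\frac16g_{\mu\nu}\mathcal D^\alpha{}_\alpha\right),\qquad
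 \mathcal D_{\mu\nu}=\tilde R_{\mu\nu}-\frac12g_{\mu\nu}\tilde R-\varkappa T_{\mu\nu},
\label{defC}
\end{equation}
so that $\mathcal D_{\mu\nu}=g_{\mu\nu}\mathcal C^\alpha{}_\alpha+2\mathcal C_{\mu\nu}$. In the symmetric ordering, the antisymmetric and symmetric parts of Eq.~\eqref{einstein} are equivalent to
\begin{equation}
 d\hat S=0,\qquad \hat S_\mu\hat S_\nu+\hat S_\nu\hat S_\mu=2\,\mathcal C_{\mu\nu}\,\hat1 .
\label{clifford}
\end{equation}
Thus the field equations force the torsion operators at a point to obey Clifford relations.

In the original ordering the antisymmetric part is $\epsilon_{\rho\mu\nu\alpha}\nabla^\rho\hat S^\alpha=[\hat S_\mu,\hat S_\nu]$. One side is Hermitian and the other is anti-Hermitian, so both vanish. We obtain Eq.~\eqref{clifford} together with $\hat S_\mu\hat S_\nu=\mathcal C_{\mu\nu}\hat 1$. Commutativity then gives $\mathcal C_{\mu\nu}\mathcal C_{\rho\alpha}=\mathcal C_{\mu\rho}\mathcal C_{\nu\alpha}$, so $\mathcal C$ has rank at most one.

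Equation \eqref{clifford} imposes two conditions on $\mathcal C$. First, $\mathcal C(v,v)=\langle\hat S(v)^2\rangle\ge0$ for every vector $v$. Second, let $v$ be a smooth vector field with $\mathcal C(v,v)=0$. Then the Hermitian operator $\hat S(v)$ has zero square and vanishes. Locally $\hat S=d\hat\Phi$ with $\hat\Phi$ continuously differentiable, and $\hat\Phi$ is invariant under the flow of $v$. So are $\hat S$ and $\mathcal C$, and the Lie derivative satisfies
\begin{equation}
 \mathcal L_v\mathcal C=0\qquad\text{whenever }\mathcal C(v,v)\equiv0 .
\label{lie}
\end{equation}

Where $\mathcal C$ has constant rank $r$, these conditions are also locally sufficient. For vector fields $v,v'$ in the kernel of $\mathcal C$, applying $\mathcal L_v$ to $\mathcal C(v',\cdot)=0$ shows that $[v,v']$ is in the kernel. By the Frobenius theorem and Eq.~\eqref{lie}, there are local coordinates in which $\mathcal C$ is a Riemannian metric in $r$ of the variables. By Nash's theorem \cite{Nash}, every smooth Riemannian manifold has a smooth isometric embedding in a finite-dimensional Euclidean space. Hence $\mathcal C=\sum_{I\ge1}dX^I\otimes dX^I$ with finitely many functions $X^I$. Let $\gamma_0,\gamma_1,\dots$ be anticommuting Hermitian matrices with unit squares. Then
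\begin{equation}
 \hat S=\sum_{I\ge1}\gamma_I\,dX^I
\label{solutionS}
\end{equation}
solves Eq.~\eqref{clifford}, and $\langle\hat S\rangle=0$ in an eigenstate of $\gamma_0$. For $r=4$ no local coordinates are needed. For $r=1$ a single function $X^1$ is enough, and the operators commute.

\medskip
\noindent\textbf{Result 2.} \textit{Let $\mathcal C$ have constant rank. In the symmetric ordering, an exact solution with skew-symmetric torsion exists locally if and only if $\mathcal C\ge0$ and Eq.~\eqref{lie} holds. It exists globally if $\mathcal C$ is positive definite. In the original ordering, it exists locally if and only if $\mathcal C_{\mu\nu}=A_\mu A_\nu$ with $dA=0$.}
\medskip

The last case is the vector field approximation. It is exact precisely when $A_\mu$ is a local gradient, a condition which is lost on averaging the equations. The solutions of higher rank do not commute at all spacelike separations, since by continuity they would then commute at coinciding points.

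Let us note two consequences of $\mathcal C\ge0$. For a unit timelike vector $u$ and an orthonormal triad $v_i$ orthogonal to it, Eq.~\eqref{ricciS} gives
\begin{equation}
 \tilde R_{\mu\nu}u^\mu u^\nu=
 \varkappa\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right)u^\mu u^\nu+2\sum_{i=1}^3\mathcal C(v_i,v_i).
\end{equation}
So skew-symmetric torsion can only strengthen the focusing of geodesics. Also, the scalar ansatz of Ref.~\cite{Dzh} requires $\mathcal C_{\mu\nu}\propto g_{\mu\nu}$, which is indefinite. It cannot be realized by non-zero Hermitian skew-symmetric torsion in a space of states with positive norm.

\section{Exact quantum torsion in cosmology}

We take a smooth FRW metric
\begin{equation}
 ds^2=a^2(\eta)\left(d\eta^2-d\Sigma_k^2\right),
\label{frw}
\end{equation}
where $\Sigma_k$ is the simply connected space of curvature $k=+1,-1,0$. The matter is a perfect fluid with energy density $\varepsilon(\eta)$ and pressure $p(\eta)$, obeying $\varepsilon'=-3\mathcal H(\varepsilon+p)$. Here a prime stands for $d/d\eta$ and $\mathcal H=a'/a$. We call a state homogeneous and isotropic if all Green's functions of the torsion are invariant under the isometry group $G$ of $\Sigma_k$.

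\subsection{General torsion}

For each $k$ there is a discrete subgroup $\Gamma\subset G$ such that $\Gamma\backslash\Sigma_k$ is a compact orientable manifold: the sphere itself, a compact hyperbolic manifold, or a torus. We apply the construction of Sec.~\ref{general} to the spacetime with this spatial section, and lift the random field $K$ to the spacetime \eqref{frw}.

For $g\in G$ the pull-back $g^*K$ is again a solution with zero mean, and it depends only on the coset $\Gamma g$. The space $\Gamma\backslash G$ is compact and carries a right-invariant probability measure. We choose the coset at random with this measure, independently of $K$. The resulting random field has a $G$-invariant distribution. By compactness, its multiplication operators are still bounded and norm-continuous.

\medskip
\noindent\textbf{Result 3.} \textit{For $k=+1,-1,0$ and any fluid, every smooth positive scale factor belongs to an exact solution of Eq.~\eqref{einstein} with a homogeneous and isotropic state.}
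\medskip

For example, de Sitter space is an exact vacuum solution. A Universe containing only dust can follow the $\Lambda$CDM expansion law, or pass through a bounce.

\subsection{Skew-symmetric torsion}

For the metric \eqref{frw} the tensor \eqref{defC} has the form $\mathcal C=\alpha(\eta)\,d\eta^2+\beta(\eta)\,d\Sigma_k^2$, where $\alpha$ and $\beta$ are determined by
\begin{eqnarray}
 \mathcal H^2+k-\alpha+\beta&=&\frac{\varkappa}{3}\,\varepsilon a^2,
\label{fr1}\\
 2\mathcal H'+\mathcal H^2+k-\alpha+5\beta&=&-\varkappa\,pa^2 .
\label{fr2}
\end{eqnarray}
We define the effective curvature as $k_{\rm eff}=\varkappa\varepsilon a^2/3-\mathcal H^2=k-\alpha+\beta$. Subtracting the two equations, and then using the conservation law, we find
\begin{equation}
 a\,\frac{d^2a}{dt^2}=\mathcal H'=-\frac{\varkappa}{6}(\varepsilon+3p)\,a^2-2\beta,\qquad
 k_{\rm eff}'=4\mathcal H\beta ,
\label{keff}
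\end{equation}
where $dt=a\,d\eta$.

In the original ordering the rank condition gives $\beta=0$, and then $\alpha=\phi_0^2$ is constant. These are the cosmologies of Ref.~\cite{DFKK}. They are realized exactly by $\hat S=\phi_0\gamma_1d\eta$, and there are no others.

In the symmetric ordering, Sec.~\ref{skew} shows that $\alpha\ge0$ and $\beta\ge0$. By Eq.~\eqref{lie} with $v=\partial_\eta$, the function $\beta$ must also be constant on every interval where $\alpha$ vanishes identically. We now show that these conditions are sufficient, even when the rank of $\mathcal C$ changes.

Put $y=\int\sqrt\alpha\,d\eta$. By the last condition, $\beta$ is a continuous function of $y$. We write it as a series
\begin{equation}
 \beta=\sum_{i\ge1}q_i(y)^2 ,
\end{equation}
which converges uniformly on compact sets, with smooth $q_i$ compactly supported in the range of $y$. To obtain it, one exhausts this range by compact intervals and chooses $q_i^2$ not exceeding the current remainder and within $1/i$ of it on the $i$-th interval. If $\alpha\equiv0$, one constant term is enough.

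For ${\bf x}\in\Sigma_k$ let $Y_i({\bf x})\in L^2(\Sigma_k)$ be a smooth real radial bump function of fixed shape and unit norm, centred at ${\bf x}$. The map $Y_i$ commutes with the action of $G$. Therefore $dY_i\cdot dY_i=\lambda_i^2\,d\Sigma_k^2$ with a constant $\lambda_i$, and $Y_i\cdot dY_i=0$. Bumps of radius $\varrho$ whose centres are $2\varrho$ apart are orthogonal, so $2\varrho\lambda_i\ge\sqrt2$. Taking the bumps narrow, we can thus arrange that $|q_i|+|dq_i/dy|\le2^{-i}\lambda_i$.

Now we define a map into the real Hilbert space $\mathbb R\oplus L^2(\Sigma_k)\oplus L^2(\Sigma_k)\oplus\cdots$ by
\begin{equation}
 X=\left(F(y),\ \frac{q_1}{\lambda_1}Y_1,\ \frac{q_2}{\lambda_2}Y_2,\ \dots\right),\qquad
 \frac{dF}{dy}=\Big[1-\sum_i\lambda_i^{-2}\Big(\frac{dq_i}{dy}\Big)^2\Big]^{1/2}.
\end{equation}
The series for $X$ and $dX$ converge uniformly on compact sets, so $X$ is continuously differentiable, and
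\begin{equation}
 dX\cdot dX=dy^2+\sum_iq_i^2\,d\Sigma_k^2=\mathcal C .
\end{equation}
Let $\gamma(h)$ be the sum of the fermionic creation and annihilation operators for a vector $h$ of this space. It is Hermitian and linear in $h$, and $\gamma(h)^2=h\cdot h$. Hence $\hat S=\gamma(dX)$ is norm-continuous and solves Eq.~\eqref{clifford}. In the Fock vacuum the odd Green's functions vanish, and the even ones follow by Wick's theorem from
\begin{equation}
 \langle\hat S_\mu(x_1)\hat S_\nu(x_2)\rangle=\partial_\mu X(x_1)\cdot\partial_\nu X(x_2),
\end{equation}
which is $G$-invariant. This proves sufficiency.

For an expanding Universe, Eq.~\eqref{keff} gives $\beta=\frac14\,dk_{\rm eff}/d\ln a$ and $\alpha=\beta-(k_{\rm eff}-k)$. Thus $\alpha$ vanishes on an interval exactly when $k_{\rm eff}-k=\beta=ba^4$ there, with a constant $b$. Such a $\beta$ is constant only if $b=0$.

\medskip
\noindent\textbf{Result 4.} \textit{In the symmetric ordering, an FRW Universe admits an exact solution with skew-symmetric torsion if and only if $\alpha\ge0$, $\beta\ge0$, and $\beta$ is constant on every interval where $\alpha\equiv0$. The state can be chosen homogeneous and isotropic. For $\mathcal H>0$ the condition is that
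\begin{equation}
 \frac{dk_{\rm eff}}{d\ln a}\ \ge\ 4\max\left(0,\ k_{\rm eff}-k\right)
\label{criterion}
\end{equation}
and that there is no interval on which $k_{\rm eff}-k=ba^4$ with $b>0$.}

\subsection{Closed, open and flat Universes}

Let us list the consequences of Result 4.
\begin{itemize}
\item $k_{\rm eff}\le k$. Every smooth non-decreasing function $k_{\rm eff}(a)\le k$ is allowed. A closed Universe can therefore expand first as an open one, then as a flat one, and finally as a closed one. It can never do so in the opposite order.

\item $k_{\rm eff}>k$. This case is absent in the vector field approximation. An example is
\begin{equation}
 k_{\rm eff}=k+ba^8,\qquad \alpha=ba^8,\qquad\beta=2ba^8,\qquad b>0 .
\end{equation}
For dust, $\varepsilon=\varepsilon_0/a^3$, it gives $(da/dt)^2=\varkappa\varepsilon_0/(3a)-k-ba^8$. The right-hand side has a simple zero for each $k$, so open and flat Universes can recollapse.

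\item Unbounded expansion. Suppose that $\mathcal H>0$, $a\to\infty$ and $\varepsilon+p\ge0$, so that $\varepsilon$ does not increase. If $k_{\rm eff}>k$ at some time, Eq.~\eqref{criterion} makes $k_{\rm eff}-k$ grow at least as $a^4$. Then $\mathcal H^2=\varkappa\varepsilon a^2/3-k_{\rm eff}$ would become negative. Hence $k_{\rm eff}\le k$ at all times, and by monotonicity
\begin{equation}
 k_{\rm eff}\to k-\phi_0^2\qquad\text{as }a\to\infty
\end{equation}
for some constant $\phi_0$. The shift of Ref.~\cite{DFKK} is thus the late-time limit of all these solutions.

\item Acceleration. If $\varepsilon+3p>0$, Eq.~\eqref{keff} gives $d^2a/dt^2<0$. There is then neither acceleration nor a bounce.
\end{itemize}

\section{Conclusions}

We have solved the operator Einstein equations for a classical metric and a torsion of zero mean, without approximating the Green's functions. With all components of the torsion present, every metric with a global tetrad is a solution for any matter. The imitation of one type of Universe by another thus extends to arbitrary expansion histories. It also follows that any prediction for the metric in this scheme must come from a restriction on the torsion or from an additional equation.

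Skew symmetry is such a restriction, and for it we have found all FRW histories. In the original ordering they are exactly those of the vector field approximation. In the symmetric ordering the effective curvature can grow according to Eq.~\eqref{criterion}. In neither ordering does this torsion accelerate the expansion.

The solutions of Sec.~\ref{general} are commuting random fields, and we have shown only that they are continuous. Whether they can be made smooth, and how small their dispersion can be for a given metric, remain open questions.

\end{document}
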